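\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{\bf Sharp lower bound on the perihelion advance of charged test particles in Reissner-Nordstr\"om and Kerr-Newman fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine how far electric charge and rotation can reduce the perihelion advance around a black hole, without expanding in the eccentricity, the field strength or the charges. Every bound orbit of a charged test particle outside a Kerr-Newman black hole, at any inclination, advances by more than $2\pi(M+r_+)/(p-M)$, where $r_+$ is the horizon radius and $p$ the semi-latus rectum. The advance therefore always exceeds two thirds of Einstein's value. For given mass and apsides we find the exact set of possible advances. It is a half-line whose end point is given by the perimeter of an ellipse. In the Reissner-Nordstr\"om field we also obtain the complete dependence of the advance on the particle's charge, and we show that the bound fails for every naked singularity.
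\end{abstract}

\section{Introduction}
A particle bound to a mass $M$ sweeps out more than a full turn between two perihelion passages. To leading order the excess is \cite{Einstein}
\begin{equation}
\Delta\varphi=\frac{6\pi M}{p},\qquad p=\frac{2r_pr_a}{r_p+r_a},\qquad e=\frac{r_a-r_p}{r_a+r_p},\label{ein}
\end{equation}
where $r_p$ and $r_a$ are the perihelion and aphelion radii and $e$ is the eccentricity. We use Gaussian units with the speed of light and the gravitational constant equal to one.

Strong fields can be reached by expanding about a circular orbit with the world-line deviation equations \cite{Balakin,Kerner}. Heydari-Fard, Fakhry and Hasani \cite{HFH} applied this method to a particle of mass $m$ and charge $q$ in the Reissner-Nordstr\"om field of charge $Q$. They found the trajectory to second order in $e$ and, near a circular orbit of radius $R$, the advance
\begin{equation}
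\Delta\varphi=2\pi\left(\frac{3M}{R}+\frac{27M^2}{2R^2}+\frac{135M^3}{2R^3}-\frac{Q^2}{2MR}-\frac{6Q^2}{R^2}+\cdots\right).\label{hfh}
\end{equation}
They concluded that $Q$ lowers the advance. The terms displayed contain neither $e$ nor $q$. Neutral particles in the Kerr-Newman field were treated by the same method in \cite{HHS}.

Individual orbits of charged particles are known exactly in terms of elliptic functions \cite{Grunau,Hackmann}. Near-circular and post-Newtonian series for the advance have been carried to high order by Wang and Jia \cite{WangJia}; see also \cite{He,Katsumata,Henry}. Strong-field values at fixed apsides have been computed in \cite{WGW}. With $k=qQ/m$, the first post-Newtonian term is \cite{WangJia}
\begin{equation}
\Delta\varphi=\frac{\pi}{p}\,\frac{6M^2-6Mk+k^2-Q^2}{M-k}+\cdots .\label{pn}
\end{equation}
The following terms carry higher powers of $1/(M-k)$, and a spin adds a term of either sign. These expansions therefore do not tell us how small the advance can be, or whether it can change sign in the strong field. To our knowledge the exact solutions have not been used to decide this either.

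Here we answer both questions for all Kerr-Newman black holes. We prove that every bound orbit outside the horizon $r_+$ obeys
\begin{equation}
\Delta\varphi>\frac{2\pi(M+r_+)}{p-M}\geq\frac{4\pi M}{p-M},\label{main1}
\end{equation}
whatever its eccentricity, its inclination and the value of $q/m$. We also find the best possible bound. Fix $M<r_p\le r_a$ and let the spin, the two charges and the inclination vary. The values taken by $\Delta\varphi$ are then exactly the numbers greater than $\Phi_*-2\pi$, where
\begin{equation}
\Phi_*=\frac{4}{(1-M/r_a)(1-M/r_p)}\int_0^{\pi/2}\sqrt{1-\frac{M^2}{r_a^2}\cos^2t-\frac{M^2}{r_p^2}\sin^2t}\;dt .\label{main2}
\end{equation}
For a given Reissner-Nordstr\"om black hole we determine, in addition, which apsides can occur and how the advance varies with $q/m$. All these results follow from a factorization of the radial potential through the two horizon radii.

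The factorization is derived in section 2. In section 3 we apply it to the Reissner-Nordstr\"om field. Section 4 includes the spin and proves (\ref{main1}) and (\ref{main2}), and section 5 contains a discussion. Two sets of estimates are given in the appendices.

\section{The factorization of the radial potential}
\subsection{Bound orbits in Kerr-Newman metric}
Let the black hole have spin parameter $a\ge0$, with $a^2+Q^2\le M^2$, and horizons $r_\pm=M\pm\sqrt{M^2-a^2-Q^2}$. We set $M=1$ in the derivations and restore it in the main formulae. Thus $r_-\le1\le r_+$, $a\le 1$ and $r_+r_-=a^2+Q^2$.

In Boyer-Lindquist coordinates put $u=1/r$ and $z=\cos^2\theta$. A dot denotes the derivative with respect to Mino time $\lambda$, which is related to proper time by $d\tau=(r^2+a^2z)\,d\lambda$ \cite{Mino}. Carter's equations for a charged particle are \cite{Carter,Hackmann}
\begin{align}
\dot u^2&=P^2-h^2,\label{rad}\\
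\left(\frac{d\cos\theta}{d\lambda}\right)^2&=Z(z)=(1-z)(K-a^2z)-(L-aE+aEz)^2,\label{pol}\\
\dot\varphi&=\frac{L}{1-z}+aD,\qquad D=\frac PF-E,\label{azi}
\end{align}
where
\begin{equation}
P=E-ku-bu^2,\quad b=a(L-aE),\quad h^2=F(1+Ku^2),\quad F=(1-r_+u)(1-r_-u).
\end{equation}
Here $E$ and $L$ are the energy and axial angular momentum per unit mass, and $K$ is the separation constant. We assume $L\ne0$, so that the orbit avoids the axis, where $\varphi$ is undefined. Equation (\ref{pol}) then gives $K\ge0$. Outside the horizon $0<F\le(1-u)^2<1$, and future-directed motion has $P>0$.

We write $u_a=1/r_a$, $u_p=1/r_p$ and
\begin{equation}
s=u_a+u_p=\frac2p,\qquad \eta=u_au_p,\qquad \omega(u)=(u-u_a)(u_p-u).
\end{equation}
By a \emph{bound orbit} we mean a future-directed orbit with $r_+<r_p\le r\le r_a<\infty$ for which
\begin{equation}
P^2-h^2=\omega\,G,\label{G}
\end{equation}
where the polynomial $G$, of degree at most two, is positive on $[u_a,u_p]$. This includes stable orbits of constant radius, for which our formulae refer to small radial oscillations. On a bound orbit $P\ge h\ge\sqrt F$.

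Darwin's substitution $u=(1+e\cos\chi)/p$ \cite{Darwin} turns (\ref{rad}) into $\dot\chi=\sqrt G$. Let $\langle f\rangle=\pi^{-1}\int_0^\pi f\,d\chi$, and let a bar denote the Mino-time average over the polar motion. The mean azimuth swept out in one radial period, and the advance, are
\begin{equation}
\Phi=2\pi\left|\left\langle\frac{L\,\overline{(1-z)^{-1}}+aD}{\sqrt G}\right\rangle\right|,\qquad \Delta\varphi=\Phi-2\pi.\label{Phi}
\end{equation}
Thus $\Phi/2\pi$ is the ratio of the azimuthal and radial frequencies. For equatorial orbits $\Delta\varphi$ is the usual perihelion advance.

\subsection{Factorization through the horizons}
For a function $f$ let $[f]=(f(u_p)-f(u_a))/(u_p-u_a)$, read as $f'(u_p)$ if $u_a=u_p$. Let $P_0=E_0-k_0u$ be the chord of $h$ between $u_a$ and $u_p$, or its tangent if these coincide. Since $P$ and $h$ agree at the turning points,
\begin{equation}
P=P_0+b\,\omega,\qquad E=E_0-b\eta.\label{chord}
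\end{equation}
Define $G_0$ by $P_0^2-h^2=\omega G_0$, and introduce
\begin{equation}
B(u)=(1-r_-u)\bigl(1-r_+(u+s)\bigr)=F\,(1-\sigma),\qquad \sigma=\frac{r_+s}{1-r_+u}.\label{B}
\end{equation}
The polynomials $-h^2$ and $K\omega B$ both begin with $-Kr_+r_-u^4+K(r_++r_-)u^3$. Hence $G_0-KB$ is a constant. We evaluate it at $u=1/r_-$, where $h^2$ and $B$ vanish; the case $r_-=0$ follows by continuity. The result is
\begin{equation}
G_0=KB-\mu^2,\qquad \mu=\frac{E_0r_--k_0}{\sqrt d},\qquad d=(1-r_-u_a)(1-r_-u_p).\label{G0}
\end{equation}
Inserting (\ref{chord}) into (\ref{G}), we obtain the basic identity
\begin{equation}
G=KB-\mu^2+2bP-b^2\omega.\label{key}
\end{equation}

We record three further relations. First, $u=0$ gives
\begin{equation}
\gamma\equiv1-E^2=\eta\,G(0),\qquad 1-E_0^2=\eta\,G_0(0).\label{zero}
\end{equation}
Second, divide $P_0=E_0(1-r_-u)+\mu\sqrt d\,u$ by $1-r_-u$ and use $[u/(1-r_-u)]=1/d$. This gives
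\begin{equation}
\mu=\sqrt d\,\bigl[\psi\sqrt{1+Ku^2}\,\bigr],\qquad \psi=\sqrt{\frac{1-r_+u}{1-r_-u}}.\label{mu}
\end{equation}
Third, $h/u=\sqrt F\sqrt{K+u^{-2}}$ and $-(\sqrt F)'=(1-r_+r_-u)/\sqrt F\ge1$. Therefore
\begin{equation}
E_0=-\eta\,[h/u]>\eta\sqrt K.\label{E0}
\end{equation}

\section{The perihelion advance in Reissner-Nordstr\"om field}
\subsection{The advance to all orders in the eccentricity}
Let $a=0$ and $0<|Q|\le M$. We take the orbital plane as the equator and $L>0$. Then $K=L^2$, $b=0$ and $P=P_0$, and equations (\ref{Phi}) and (\ref{key}) become
\begin{equation}
\Phi=2\int_0^\pi\frac{d\chi}{\sqrt{B(u)-\xi^2}},\qquad \xi=\frac{\mu}{L}=\frac{Er_--qQ/m}{L\sqrt d}.\label{RN}
\end{equation}
At fixed apsides, the particle's charge enters only through the square of $\xi$.

The convex quadratic $B-\xi^2$ is positive at $u_p$ and negative or zero at $1/r_+$. Both its zeros are therefore real and greater than $u_p$. It follows that the Taylor series of $(B-\xi^2)^{-1/2}$ about $u=1/p$ has positive coefficients and converges uniformly on the orbit. Termwise integration gives the trajectory $\varphi(\chi)$. Over a full period, the generating function of the Legendre polynomials ${\cal P}_n$ yields
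\begin{equation}
\Phi=\frac{2\pi}{\Omega}\sum_{n=0}^\infty\binom{2n}{n}\left(\frac{eQ}{2p\,\Omega}\right)^{2n}{\cal P}_{2n}\!\left(\frac{M-2Q^2/p}{|Q|\,\Omega}\right),\label{series}
\end{equation}
where $\Omega^2=(1-r_-/p)(1-3r_+/p)-\xi^2$ is evaluated on the orbit in question. This series converges for every bound orbit. A series of similar type for neutral particles in the Kerr metric is given in \cite{Katsumata}.

As a check, a neutral circular orbit has $E^2/L^2=F^2/(MR-Q^2)$, so that
$$
\Omega^2=1-\frac{6M}{R}+\frac{Q^2}{MR}+\frac{3Q^2}{R^2}+\frac{Q^4}{M^2R^2}+O(R^{-3}).
$$
The term $n=0$ of (\ref{series}) then reproduces the terms displayed in (\ref{hfh}).

\subsection{Dependence on the charge of the particle}
Fix $r_+<r_p\le r_a$. Each $L>0$ determines a chord $P_0$, and hence $E$ and $k$. These constants give a bound orbit exactly when $\xi^2<B(u_p)$, since $B$ decreases on $[0,u_p]$ whenever $B(u_p)>0$. A necessary condition is thus $B(u_p)>0$, that is,
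\begin{equation}
p>(3+e)\,r_+.\label{exist}
\end{equation}
Assume (\ref{exist}). Then $[u(1-r_+u)]=1-r_+s>0$. The functions $1/\psi$ and $1/\sqrt F$ are positive and non-decreasing, so the rule $[fg]=[f]g(u_p)+f(u_a)[g]$ gives $[u\sqrt F]>0$ and $[u\psi]>0$. From $k=-[h]$ and from (\ref{mu}), which reads $\xi=\sqrt d\,[\psi\sqrt{L^{-2}+u^2}]$, we get
\begin{equation}
\frac{\partial k}{\partial(L^2)}=-\frac12\left[u\sqrt F\cdot\frac{u}{\sqrt{1+L^2u^2}}\right]<0,\qquad
\frac{\partial\xi}{\partial(L^{-2})}=\frac{\sqrt d}{2}\left[\frac{\psi}{\sqrt{L^{-2}+u^2}}\right]<0.
\end{equation}
Hence $\xi$ increases strictly with $L$ and decreases strictly with $k$.

It remains to find the range of $\xi$. As $L\to0$, $\xi$ tends to $-\infty$ if $r_-<r_+$, because $[\psi]<0$. It tends to $0$ if $r_-=r_+$, because $\psi=1$, and in that case $k\to M$. For large $L$ we have $\xi>0$, since $[u\psi]>0$, and $E>1$ by (\ref{E0}). Equation (\ref{zero}) then gives $\xi^2>B(0)>B(u_p)$. Finally, the integral (\ref{RN}) increases strictly with $\xi^2$ and diverges as $\xi^2\to B(u_p)$. We have thus shown the following.

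\begin{enumerate}
\item[(i)] Some charged particle has a bound orbit with the given apsides if and only if (\ref{exist}) holds. The admissible values of $k$ form an open interval, and each gives one orbit up to rotations.
\item[(ii)] If $|Q|<M$, the advance falls strictly from $+\infty$ to a minimum and then rises strictly to $+\infty$ as $k$ crosses this interval. The minimum occurs at $qQ/m=Er_-$. Every larger advance is produced by exactly two values of $q/m$.
\item[(iii)] If $|Q|=M$, the advance decreases strictly with $k$, from $+\infty$ to an infimum which is approached as $k\to M$.
\end{enumerate}

In both cases the infimum is (\ref{RN}) with $\xi=0$. The substitution $t=\tan(\chi/2)$ reduces it to Gauss's integral for the arithmetic-geometric mean,
\begin{equation}
\Phi_{\min}=\frac{2\pi}{{\rm AGM}\left(\sqrt{\left(1-\frac{r_-}{r_a}\right)\left(1-\frac{(3+e)r_+}{p}\right)},\ \sqrt{\left(1-\frac{r_-}{r_p}\right)\left(1-\frac{(3-e)r_+}{p}\right)}\right)}.\label{min}
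\end{equation}
For large $p$ this gives $\Phi_{\min}-2\pi=2\pi(M+r_+)/p+O(p^{-2})$, in agreement with the minimum of (\ref{pn}) over $k$.

The minimizing charge in (ii) is explicit. With $\xi=0$, equation (\ref{G}) at $u=0$ and at $u=1/r_+$ gives two linear equations for $E^2$ and $L^2$, whose solution yields
\begin{equation}
k_{\min}=r_-\left(1+\frac{(r_+-r_-)\,\eta\,(1-r_+s)}{s\,(1-r_+u_a)(1-r_+u_p)}\right)^{-1/2}.
\end{equation}
For $e=0$, condition (\ref{exist}) reads $R>3r_+$, and $k_{\min}^2\to8r_+r_-^2/(9r_+-r_-)$ as $R\to3r_+$. These are the radius and charge of the smallest innermost stable circular orbit found by Schroven and Grunau \cite{Schroven}.

We can now say when the conclusion drawn from (\ref{hfh}) is valid. Matching coefficients in (\ref{G}) gives
$$
B-\xi^2=1-2M(u+s)+Q^2(u^2+su+s^2-\eta)+\frac{Q^2-k^2}{L^2},
$$
and $1-2M(u+s)$ is the Schwarzschild value. Suppose that a Schwarzschild orbit with the same $M$, $p$ and $e$ exists. For $|q|\le m$ the advance is smaller than on that orbit. By (ii) and (iii), it is larger for other admissible charges.

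\subsection{The absence of a horizon}
Let $|Q|>M$ and take any apsides. Now $F>0$ everywhere, and $G_0$ is still defined by the chord of $h$. At $L=0$ we have $G_0=Q^2-k^2$ with $k=-[\sqrt F]$. This is positive, because
$$
\left(\frac{d\sqrt F}{du}\right)^2=Q^2-\frac{Q^2-M^2}{F}<Q^2.
$$
By continuity there are bound orbits for all small $L>0$, and $\Phi=2\pi L\langle G_0^{-1/2}\rangle\to0$ as $L\to0$. Thus $\Delta\varphi$ comes arbitrarily close to $-2\pi$. Retrograde precession of neutral particles around charged naked singularities is discussed in \cite{Retro}. For charged particles we see that it occurs for every $|Q|>M$ and at every distance.

\section{The perihelion advance in Kerr-Newman field}
In appendix 1 we show that every bound orbit satisfies
\begin{equation}
0<E<1,\qquad K>0,\qquad b^2\le a^2K,\qquad G(u)\le(1-r_+u)\,G(0)\ \ \mbox{for}\ \ 0\le u\le u_p.\label{facts}
\end{equation}
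In particular $D\ge F^{-1/2}-E>0$ on the orbit. Our aim is to prove
\begin{equation}
\Phi\ge2\pi\langle T\rangle,\qquad T=\sqrt{\frac{1+\sigma}{F}}.\label{T}
\end{equation}

We begin with the polar motion. Since $Z\ge0$ on the orbit and $Z(1)=-L^2<0$, the polynomial $Z$ has a zero $z_0\in[0,1)$. Put
$$
c={\rm sgn}(L)\sqrt{1-z_0},\qquad \Lambda=L/c>0 .
$$
The leading coefficient of $Z$ is $a^2\gamma$, so $Z=(z_0-z)\bigl(\Lambda^2+a^2\gamma(1-z)\bigr)$. With $\cos\theta=\sqrt{z_0}\sin\vartheta$, equation (\ref{pol}) becomes $\dot\vartheta^2=\Lambda^2+a^2\gamma(1-z)$. Both $(1-z)^{-1}$ and the weight $1/\dot\vartheta$ are non-decreasing in $z$. Chebyshev's integral inequality therefore gives
\begin{equation}
|L|\,\overline{(1-z)^{-1}}\ge\frac{|L|}{2\pi}\int_0^{2\pi}\frac{d\vartheta}{1-z_0\sin^2\vartheta}=\Lambda.\label{cheb}
\end{equation}

The condition $Z(z_0)=0$ and the definition of $b$ read
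\begin{equation}
K=a^2(1-c^2)+(\Lambda-aEc)^2,\qquad b=a\Lambda c-a^2E.
\end{equation}
We insert these into (\ref{key}) and drop the term $-b^2\omega\le0$. On the orbit this gives
\begin{equation}
G\le\Lambda^2B-a^2(2EP-B)-\mu^2+W(c),\qquad W(c)=2a\Lambda c\,(P-EB)-a^2\gamma c^2B.\label{W}
\end{equation}
At $u=0$ we have $b^2\eta\le Kr_+s$ by (\ref{facts}), so (\ref{key}) also gives
\begin{equation}
G(0)\le K+2bE=\Lambda^2+a^2\gamma(1-c^2)-a^2E^2\le\Lambda^2+\gamma.
\end{equation}
By (\ref{zero}) this is equivalent to
\begin{equation}
(1-\eta)\,G(0)\le\Lambda^2,\qquad\mbox{or}\qquad (1-\eta)\,\gamma\le\eta\Lambda^2.\label{Lam}
\end{equation}
Since $r_+u>\eta$ on the orbit, (\ref{facts}) and (\ref{Lam}) imply $\dot\chi<\Lambda\le\dot\vartheta$. The radial frequency is thus always smaller than the polar one.

\subsection{Co-rotating orbits}
Let $L>0$. This covers $a=0$ as well, after a reflection if necessary. We first show that
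$$
W(1)-W(c)=a(1-c)\bigl\{2\Lambda(P-EB)-a\gamma(1+c)B\bigr\}\ge0.
$$
This is clear where $B\le0$. Where $B>0$ we have $s<1$ and $\eta\le s^2/4<1/4$, so (\ref{Lam}) gives $\Lambda s\ge\sqrt{3\gamma}\ge\gamma$. Moreover $P-EB\ge F-B=\sigma F\ge sB$. Hence $2\Lambda(P-EB)\ge2\gamma B\ge a\gamma(1+c)B$, as required.

We may therefore replace $c$ by $1$ in (\ref{W}). Put $J=\Lambda-aE$ and $A=\Lambda+aD=J+aP/F$, which is positive. Then
\begin{equation}
G+\mu^2\le J^2B+2aJP=F\bigl\{2JA-(1+\sigma)J^2\bigr\}\le\frac{FA^2}{1+\sigma}.\label{co}
\end{equation}
So $A/\sqrt G\ge T$ at each point of the orbit. Together with (\ref{Phi}) and (\ref{cheb}) this proves (\ref{T}). The inequality is strict if $\mu\ne0$.

\subsection{Counter-rotating orbits}
Let $L<0$ and $a>0$. Then $b<0$, and (\ref{key}) gives $0<G\le KB$. Thus $B>0$ on the orbit and $W(c)\le0$. Equations (\ref{Phi}), (\ref{cheb}) and (\ref{W}) give
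\begin{equation}
\Phi\ge2\pi\left\langle\frac{\Lambda-X}{\sqrt G}\right\rangle,\qquad G\le\Lambda^2B-Y,
\end{equation}
where $X=aD$ and $Y=\mu^2+a^2(2EP-B)$. The dragging term $X$ now opposes the motion, and we shall compare with $T$ only on average. Put $\kappa=X\sqrt{B/Y}$. In appendix 2 we prove that
\begin{equation}
Y>0,\qquad \kappa<1,\qquad \left\langle\sqrt{\frac{1-\kappa^2}{B}}\right\rangle>\left\langle\sqrt{\frac{1-\sigma^2}{B}}\right\rangle=\langle T\rangle.\label{est}
\end{equation}
Let $y=\sqrt{Y/(\Lambda^2B)}$. Then $y<1$, because $G>0$, and $X=\kappa y\Lambda$. The identity
$$
(1-\kappa y)^2=(1-\kappa^2)(1-y^2)+(\kappa-y)^2
$$
now gives
\begin{equation}
\frac{\Lambda-X}{\sqrt G}\ge\frac{1-\kappa y}{\sqrt{B(1-y^2)}}\ge\sqrt{\frac{1-\kappa^2}{B}}.
\end{equation}
With (\ref{est}), this proves (\ref{T}) with strict inequality.

\subsection{The lower bound and its sharpness}
Written out, the comparison function is
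$$
T=(1-r_+u+r_+s)^{1/2}(1-r_+u)^{-1}(1-r_-u)^{-1/2},
$$
and $\ln T$ is convex in $u$. Since $\langle u\rangle=1/p$, Jensen's inequality gives
\begin{equation}
\langle T\rangle\ge T(1/p)=\sqrt{\frac{p+r_+}{p-r_+}}\;\frac{1}{\sqrt{F(1/p)}}>\frac{p+r_+}{p-M}.
\end{equation}
This proves (\ref{main1}).

Next, $\sigma\ge s/(1-u)$ and $F\le(1-u)^2$, so that
\begin{equation}
T\ge T_*=\sqrt{\frac{1+s-u}{(1-u)^3}}.
\end{equation}
The inequality is strict if $r_-<r_+$. If $r_-=r_+$, then $\mu>0$ by (\ref{mu}) and (\ref{facts}), so (\ref{T}) is strict. In all cases $\Phi>2\pi\langle T_*\rangle$.

To evaluate this average, put $d_1=(1-u_a)(1-u_p)$ and $\tan(\chi/2)=\sqrt{(1-u_p)/(1-u_a)}\,\tan t$. Then
$$
\frac{d\chi}{1-u}=\frac{2\,dt}{\sqrt{d_1}},\qquad \frac{1+s-u}{1-u}=\frac{1-u_a^2\cos^2t-u_p^2\sin^2t}{d_1}.
$$
Hence $2\pi\langle T_*\rangle$ is the quantity $\Phi_*$ of (\ref{main2}). It is the perimeter of an ellipse with semi-axes $\sqrt{1-u_a^2}/d_1$ and $\sqrt{1-u_p^2}/d_1$.

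It remains to show that every value above $\Phi_*$ occurs. Fix $0<u_a\le u_p<1$ and take an extremal black hole with small $a>0$ and $Q^2=1-a^2$. For a parameter $v\ge s$ put
$$
J=a/v,\qquad K=J^2,\qquad b=aJ .
$$
Define $E$ and $k$ by $P=P_0+b\omega$, and set $L=J+aE$. Then $b=a(L-aE)$ and $Z(0)=0$, so these are the constants of an equatorial orbit with $q/m=k/Q$. As $a\to0$ we have $P=1-u+O(a^2)$ and $\mu=O(a^2)$. Equations (\ref{key}) and (\ref{azi}) give
\begin{equation}
\frac{G}{J^2}=(1-u)(1-u-s+2v)+O(a^2),\qquad \frac{\dot\varphi}{J}=1+\frac{v}{1-u}+O(a^2),
\end{equation}
uniformly for $u\in[u_a,u_p]$ and $v$ in any interval $[s,v_1]$. For small $a$ these are therefore bound orbits, and
\begin{equation}
\Phi\longrightarrow2\pi\left\langle\frac{1-u+v}{(1-u)^{3/2}\sqrt{1-u-s+2v}}\right\rangle.
\end{equation}
The limit equals $\Phi_*$ at $v=s$ and tends to infinity with $v$. Given a number greater than $\Phi_*$, choose $v_1$ so large that the limit at $v_1$ exceeds it. For small enough $a$ the number lies between the values of $\Phi$ at $v=s$ and $v=v_1$, and so it is attained by continuity in $v$.

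We have proved that, for given $M<r_p\le r_a$, the set of perihelion advances of all bound orbits around all Kerr-Newman black holes of mass $M$ is exactly the interval $(\Phi_*-2\pi,\infty)$. For large orbits its end point is
\begin{equation}
\Phi_*-2\pi=\frac{4\pi M}{p}+\frac{\pi(5+e^2)M^2}{p^2}+O\!\left(\frac{M^3}{p^3}\right).\label{weak}
\end{equation}

\section{Conclusion and discussion}
Expansions such as (\ref{hfh}) indicate that the charge of the source lowers the perihelion advance. We have found the exact limit of this effect, including the particle's own charge and the spin of the black hole. The advance is always positive, and it always exceeds two thirds of Einstein's value (\ref{ein}). By (\ref{weak}) the fraction cannot be improved. Equivalently, (\ref{main1}) gives
$$
M<\frac{p\,\Delta\varphi}{4\pi+\Delta\varphi},
$$
so the apsides and the advance of a single orbit bound the mass, with no knowledge of the spin or of either charge.

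In the Reissner-Nordstr\"om field the description is complete. Equation (\ref{exist}) decides which apsides occur, (\ref{min}) gives the infimum of the advance, and the dependence on $q/m$ has at most one turning point. Together with section 3.3, this shows that a Reissner-Nordstr\"om space-time of positive mass has a horizon if and only if the perihelion advances on all bound orbits of all charged particles.

The results concern test particles, without self-force or radiation, and $p$ is defined through Boyer-Lindquist radii. We approached $\Phi_*$ with extremal, slowly rotating black holes and $|q|\to m$, which are far from astrophysical conditions. For one fixed rotating black hole, (\ref{T}) is a lower bound, and we have not determined the exact minimum.

\section*{Appendix 1}
Here we prove (\ref{facts}). The bound $E^2<1$ is due to Wilkins \cite{Wilkins} for Kerr geodesics, and it is given in \cite{Schroven} for charged equatorial orbits. We need it for all charges and inclinations.

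At any point of the orbit, (\ref{pol}) gives $|L-aE+aEz|\le\sqrt K$, and so
\begin{equation}
|b+a^2Ez|\le a\sqrt K.\label{a1}
\end{equation}
If $E\le0$, then $b\le\sqrt K+|E|$. Equations (\ref{chord}) and (\ref{E0}) would give $E=E_0-b\eta>-\eta|E|\ge E$, which is impossible. Hence $E>0$.

Suppose next that $b^2>a^2K$. Then $a>0$, and (\ref{a1}) forces $b<0$. By (\ref{key}),
$$
0<G(u_p)=G_0(u_p)-2|b|\,h(u_p).
$$
Thus $K>0$, $B(u_p)>0$ and $G_0(0)\ge G_0(u_p)>0$, so $E_0<1$ by (\ref{zero}). Put $n=\sqrt{1+Ku_p^2}$. Since $B\le\sqrt F$, the displayed inequality also gives $2|b|<K/n$. Therefore
$$
E=E_0+|b|\eta<1+\frac{n^2-1}{2n},\qquad 2|b|E<K\,\frac{n^2+2n-1}{2n^2}\le K.
$$
But then
$$
Z(z)=\left(K-\frac{b^2}{a^2}\right)-(K+2bE)\,z-a^2z(1-\gamma z)
$$
is negative on all of $[0,1]$, which contradicts (\ref{pol}). Hence $b^2\le a^2K$. If $K$ were zero we would have $b=0$ and $G=-\mu^2\le0$, so $K>0$.

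The coefficient of $u^2$ in $G$ is $Kr_+r_--b^2\ge0$, so $G$ is convex. At $u=1/r_+$ we have $\omega G=P^2\ge0$ and $\omega<0$, hence $G(1/r_+)\le0$. Convexity gives $G(u)\le(1-r_+u)G(0)$ on $[0,1/r_+]$. Since $G(u_p)>0$, it follows that $G(0)>0$, and $E<1$ by (\ref{zero}).

\section*{Appendix 2}
Here we prove (\ref{est}) for $L<0$ and $a>0$. Put
$$
U=r_+u,\qquad S=r_+s,\qquad \varrho=r_-/r_+,\qquad f=1-\varrho U,
$$
so that $F=f(1-U)$, $B=f(1-U-S)$ and $\sigma=S/(1-U)$. On the orbit $U\le S$ and $B>0$. Hence $U<1/2$ and $B\le1-2U$.

Since $b<0$, equation (\ref{chord}) gives $E_0<E$ and $P\le P_0\le Ef+|\mu|\sqrt d\,u$. Also $d\le f$ and $au\le U$. It follows that
$$
0<X=\frac{a(P-EF)}{F}\le\frac{U}{1-U}\left(aE+\frac{|\mu|}{\sqrt f}\right).
$$
Using $(x_1+x_2)^2\le2(x_1^2+x_2^2)$, we obtain
\begin{equation}
BX^2\le\nu H,\qquad H=a^2E^2f+\mu^2>0,\qquad \nu=\frac{2U^2(1-U-S)}{(1-U)^2}.\label{a2}
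\end{equation}
Because $U^2(1-2U)\le1/27$ and $1-U>1/2$, we have $\nu\le8/27$ and $F\nu\le4/27$.

To bound $Y$, we use $P=F(E+D)$, $P^2\ge F$, $B\le1$ and $ED>0$:
$$
2EP-B\ge F\bigl\{2E(E+D)-B(E+D)^2\bigr\}\ge F\bigl\{(2-B)E^2-BD^2\bigr\}.
$$
Here $F(2-B)\ge f(1-U)(1+2U)\ge f$. Hence $Y\ge H-FBX^2\ge(1-F\nu)H>0$, and
\begin{equation}
\kappa^2\le\frac{\nu}{1-F\nu}\le\frac{27}{23}\,\nu\le\frac{8}{23}.
\end{equation}
This proves the first two statements of (\ref{est}).

Since $\sqrt{1-\kappa^2}>4/5$, we have
$$
\sqrt{1-\kappa^2}=1-\frac{\kappa^2}{1+\sqrt{1-\kappa^2}}\ge1-\frac59\kappa^2\ge1-\frac{15}{23}\nu .
$$
Also $\sqrt{1-\sigma^2}\le1-\sigma^2/2$. Therefore
\begin{equation}
\frac{\sqrt{1-\kappa^2}-\sqrt{1-\sigma^2}}{\sqrt B}\ge\frac{S^2}{2}\,w(U)-\frac{30}{23}\,U^2(1-U-S)\,w(U),\qquad w=\frac{1}{(1-U)^2\sqrt B}.\label{a3}
\end{equation}
The function $\ln w$ is convex and $\langle U\rangle=S/2$, so $\langle w\rangle\ge w(S/2)$.

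For the second term of (\ref{a3}) we use $S\ge U$ and $(1-\varrho U/2)/(1-\varrho U)\le(1-U/2)/(1-U)$:
\begin{align*}
\left(\frac{(1-U-S)\,w(U)}{w(S/2)}\right)^2&=\frac{(1-U-S)(1-\varrho S/2)(1-3S/2)(1-S/2)^4}{(1-\varrho U)(1-U)^4}\\
&\le\frac{(1-2U)(1-3U/2)(1-U/2)^5}{(1-U)^5}\le1.
\end{align*}
The last step follows from two cases of the inequality between the arithmetic and geometric means, $(1-2U)(1-U/2)^2\le(1-U)^3$ and $(1-3U/2)(1-U/2)\le(1-U)^2$.

Finally, $\langle U^2\rangle=\frac14S^2(1+e^2/2)\le\frac38S^2$. The average of the right-hand side of (\ref{a3}) is thus at least
$$
\left(\frac12-\frac{30}{23}\cdot\frac38\right)S^2\,w(S/2)=\frac{S^2\,w(S/2)}{92}>0,
$$
which completes the proof of (\ref{est}).

\end{document}
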